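\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[top=3cm,bottom=3cm,right=3.2cm,left=3.2cm]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newcommand{\Rb}{\mathbb R}
\newcommand{\Xb}{\mathbb X}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\pf}{\noindent{\it Proof:} }
\newcommand{\eop}{\hfill$\Box$\medskip}

\title{Exact recovery and uniform fast rates\\ for totally positive designs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study sparse linear regression with totally positive designs, such as Gaussian, exponential, power and Cauchy kernels sampled at arbitrary points. Their restricted eigenvalues can be arbitrarily small. We first show that every $s$-sparse vector of $\Rb^p$, with arbitrary signs, can be recovered from $n\ge 80s^3$ noiseless observations whenever the maximal minors of the design are non-zero and of one sign. The algorithm is deterministic and uses a number of operations polynomial in $n$ and $\log p$. It gives a counterpart of Prony's method for every Chebyshev system, and interpolates sparse polynomials from arbitrary positive points. Next, for strictly totally positive designs, we compute in polynomial time a subset of $O(s^4\log(2s)+s^2\log(n/\eta))$ variables whose residual sum of squares is at most $1+\eta$ times that of the best subset of size $s$. This yields an estimator with squared prediction error $\sigma^2s^4/n$, up to logarithms of $n$ and $p$, uniformly over all such designs and all $s$-sparse signals. No eigenvalue, separation or signal size enters the bound. The estimator adapts to $s$, to $\sigma$ and to the confidence level.
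\end{abstract}

\noindent{\bf MSC:} Primary 62J05; secondary 15B48, 41A50, 68W25.

\section{Introduction}

Derumigny \cite{Der}, building on Bellec, Lecu\'e and Tsybakov \cite{BLT}, proved that the minimax rate $\sigma^2(s/n)\log(p/s)$ of sparse linear regression is attained in polynomial time without knowing the sparsity $s$ or the noise level $\sigma$. As usual, $n$ counts the observations and $p$ the variables. These results assume a restricted eigenvalue condition. Exhaustive search needs no such assumption for prediction \cite{RT}, so the condition is the price of computation. Some price is unavoidable for methods with a sparse output, under complexity assumptions \cite{ZWJ,FKT}. It is therefore natural to ask which ill-conditioned designs allow a fast rate $\sigma^2\,\mathrm{poly}(s,\log(np))/n$ in polynomial time.

Kelner, Koehler, Meka and Rohatgi treat covariances with a graphical structure of small treewidth \cite{KKMR1} or with few outlying eigenvalues \cite{KKMR2}, and ask for other natural families. Chandrasekaran, Meka and Stavropoulos \cite{CMS} allow any design but draw the support at random. The bound of \cite{KKMR2} grows with the size of the signal, and the signal is bounded in \cite{CMS}.

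The oldest ill-conditioned designs are of the form $\Xb_{ij}=K(x_i,t_j)$, where $K$ is a totally positive kernel such as $e^{xt}$, $x^t$ or $e^{-(x-t)^2}$. By Descartes' rule of signs, $2s$ noiseless observations determine an $s$-sparse vector. Efficient methods are known in three situations.
\begin{enumerate}[(i)]
\item The coefficients are non-negative. Convex programming then recovers them in any Chebyshev system \cite{dCG,SRR}.
\item The active parameters $t_j$ are well separated. Then $l_1$ methods have fast rates, see Butucea, Delmas, Dutfoy and Hardy \cite{BDDH}. For failures of $l_1$ minimization on totally positive structures, see \cite{MG}.
\item The observations have a special structure. Prony's method and its extensions \cite{BT,PP} need points in arithmetic or geometric progression, or more generally the iterates of an operator. The method of Chen, Kane, Price and Song \cite{CKPS} for Fourier-sparse signals needs no separation, but chooses its sampling points.
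\end{enumerate}
Outside these situations, we know of no polynomial-time method that recovers the vector from a number of observations independent of $p$, even without noise. This includes the interpolation of a sparse polynomial at arbitrary positive points, whose decidability was studied by Borodin and Tiwari \cite{BoT}.

We remove all three restrictions. The main tool is a way of locating an active variable from the signs of a few determinants. Since it uses only signs, it is indifferent to conditioning and to the size of the signal. Our bounds are polynomial in $s$ but we do not reach the statistical optimum: we need $80s^3$ noiseless observations instead of $2s$, and our rate has $s^4$ in place of $s$.

Section \ref{s:frame} fixes the notation. Section \ref{s:exact} deals with exact recovery, and Section \ref{s:rates} with subset selection, fast rates and adaptation. The algorithms are described in Section \ref{s:algo}, and Section \ref{s:proofs} contains the proofs.

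\section{The framework}\label{s:frame}

We write $|\cdot|_q$ for the $l_q$ norm, $|\cdot|_0$ for the size of the support, $\langle\cdot,\cdot\rangle$ for the Euclidean inner product, and $\|u\|_n^2:=|u|_2^2/n$ for $u\in\Rb^n$. Let $[p]:=\{1,\dots,p\}$ with $p\geq2$, and $B_0(s):=\{\beta\in\Rb^p:|\beta|_0\le s\}$ with $s\ge1$. Intervals of indices are intervals of integers.

For a matrix $A$, we denote by $A_j$ its $j$-th column and by $A_T$ the submatrix of the columns in $T$, \emph{in increasing order}. Given the design $\Xb\in\Rb^{n\times p}$ and the observations $Y\in\Rb^n$, let $V(T)$ be the span of the columns of $\Xb_T$ and $\Pi_T$ the orthogonal projection onto it. Set
\[
R(T):=\|Y-\Pi_TY\|_n^2,\qquad R_s:=\min_{|S|\le s}R(S).
\]
The statistical model is
\begin{equation}\label{model}
Y=f+\varepsilon,\qquad \varepsilon\sim\mathcal N(0,\sigma^2I_n),
\end{equation}
where $f\in\Rb^n$ and $\sigma>0$ are unknown. The main case is $f=\Xb\beta^*$ with $\beta^*\in B_0(s)$.

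An \emph{operation} is an exact arithmetic operation, square root or comparison. The exponents in our running times are absolute constants, and in particular do not depend on $s$. We make no claim about floating-point implementations, and we have not optimized numerical constants.

\section{Exact recovery for Chebyshev designs}\label{s:exact}

\noindent{\bf Chebyshev condition:} \emph{The matrix has at least as many columns as rows, and its maximal minors are non-zero and have a common sign.}

\medskip
This says that the rows form a Chebyshev system on $[p]$, see \cite{Kar}. It involves no relation between the rows other than these inequalities.

\begin{theorem}\label{th:exact}
Assume that $\Xb$ satisfies the Chebyshev condition and that $n\ge80s^3$. Then, for every $\beta^*\in B_0(s)$, Algorithm 1 recovers $\beta^*$ from $Y=\Xb\beta^*$. It reads $O(ns\log p)$ columns of $\Xb$ and uses a number of operations polynomial in $n$ and $\log p$.
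\end{theorem}

The matrix $(x_i^{j-1})$ satisfies the condition for all $0<x_1<\dots<x_n$ and $p\ge n$, and its columns are computed by repeated squaring. This gives the first corollary.

\begin{cor}
A real polynomial of degree less than $p$ with at most $s$ non-zero terms can be recovered from its values at any $80s^3$ distinct positive points, in a number of operations polynomial in $s$ and $\log p$.
\end{cor}

The second corollary concerns gross errors in a regression on a Chebyshev system. For polynomial regression, this is the decoding of Reed--Solomon codes.

\begin{cor}
Let $F\in\Rb^{p\times d}$ be such that $F^T$ satisfies the Chebyshev condition, and let $p-d\ge80s^3$. Then $\theta\in\Rb^d$ can be recovered in polynomial time from $F\theta+o$, for every $o\in B_0(s)$.
\end{cor}

Indeed, let $G\in\Rb^{(p-d)\times p}$ have full rank with $GF=0$. By Jacobi's identity for complementary minors, $G$ satisfies the Chebyshev condition once every second column is multiplied by $-1$. Theorem \ref{th:exact} recovers $o$ from $G(F\theta+o)=Go$.

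\section{Fast rates and adaptation}\label{s:rates}

In the presence of noise we use the minors of all orders.

\medskip
\noindent{\bf SR condition} (strict sign regularity){\bf:} \emph{For every $k\le\min(n,p)$, the $k\times k$ minors of $\Xb$ are non-zero and have a common sign, which may depend on $k$.}

\medskip
Strictly totally positive matrices are those for which all these signs are positive. The condition holds for $\Xb_{ij}=K(x_i,t_j)$, with arbitrary $x_1<\dots<x_n$ and $t_1<\dots<t_p$, when $K(x,t)$ is $e^{xt}$, $e^{-xt}$ or $e^{-(x-t)^2/h^2}$, and also, for positive arguments, $x^t$ or $1/(x+t)$ \cite{Kar}. It is preserved by positive rescaling of rows and columns. Neighbouring columns can be arbitrarily close to collinear, so it implies no lower bound on restricted eigenvalues.

Our first result here is deterministic. For $\eta\in(0,1]$, put
\[
\Gamma:=(82s^3)^{8s^2},\qquad K(s,\eta):=82s^3+2s\big\lceil s\log(n\Gamma^2/\eta)\big\rceil ,
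\]
so that $K(s,\eta)=O\big(s^4\log(2s)+s^2\log(n/\eta)\big)$.

\begin{theorem}\label{th:subset}
Assume that the SR condition holds. For every $Y\in\Rb^n$, $s\geq1$ and $\eta\in(0,1]$, Algorithm 2 returns, in a number of operations polynomial in $n$ and $p$, a set $T$ such that
\[
|T|\le K(s,\eta)\qquad\text{and}\qquad R(T)\le(1+\eta)R_s .
\]
\end{theorem}

The error is relative to the optimum $R_s$, and not to $\|Y\|_n^2$. Thus $R(T)=0$ whenever $R_s=0$. This is what makes the statistical bound below uniform over the signal.

To adapt to $s$ and $\sigma$, we use a square-root criterion of the type studied by Baraud, Giraud and Huet \cite{BGH}. Let $T_0:=\emptyset$ and, for $s=1,\dots,n$, let $T_s$ be the output of Algorithm 2 with $\eta=1/n$. Among those of these sets for which $100|T|\log(ep)<n$, let $\hat T$ minimize
\begin{equation}\label{crit}
\frac{\|Y-\Pi_TY\|_n}{\sqrt{1-100|T|\log(ep)/n}} .
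\end{equation}
The estimator $\hat\beta$ is the least squares estimator on $\hat T$. It has no tuning parameter.

\begin{theorem}\label{th:rate}
Assume that the SR condition holds. Let $K_s:=K(s,1/n)$ and assume that $200K_s\log(ep)\le n$. Then, for every $f\in\Rb^n$, $\sigma>0$, $\beta\in B_0(s)$ and $\delta_0\in[e^{-n/32},1)$, with probability at least $1-\delta_0$ in model (\ref{model}),
\[
\|\Xb\hat\beta-f\|_n^2\le9\|\Xb\beta-f\|_n^2+C\sigma^2\,\frac{K_s\log(ep)+\log(1/\delta_0)}{n},
\]
where $C$ is an absolute constant.
\end{theorem}

Taking $f=\Xb\beta^*$ and $\delta_0=p^{-s}$, we obtain the following.

\begin{cor}
Under the same assumptions, for every $\beta^*\in B_0(s)$, with probability at least $1-p^{-s}$,
\[
\|\Xb(\hat\beta-\beta^*)\|_n^2\le C'\sigma^2\,\frac{\big(s^4\log(2s)+s^2\log n\big)\log(ep)}{n},
\]
where $C'$ is an absolute constant.
\end{cor}

As in \cite{Der}, the bound holds on the whole of $B_0(s)$, and a single estimator serves for all $s$, all $\sigma$ and a wide range of confidence levels. The bounds of \cite{BLT,Der} diverge as the restricted eigenvalue tends to zero, whereas ours is the same for every design in the class. On the other hand, it exceeds the rate of exhaustive search by a factor $s^3$, up to logarithms. We do not know whether this factor can be removed uniformly over $B_0(s)$. We give no bound on $|\hat\beta-\beta^*|_q$, since nearly collinear columns rule one out.

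\section{Algorithms}\label{s:algo}

Throughout, $r:=2s^2$ and $M:=40s^3$. Both algorithms keep weights $w_j$ on the columns, initially equal to $1$, and update them in \emph{rounds}. The reweighting scheme is that of Clarkson \cite{Cla}. A round depends on an integer $m\ge2M$ with $m+r-1\le p$, and has two parts.

\medskip
\noindent{\bf Selection.} Let $\theta:=\sum_jw_j/M$ and $P:=\{j:w_j>\theta\}$. Scan $[p]\setminus P$ from left to right. Select a column whenever the weight accumulated since the previous selection, this column included, exceeds $\theta$. Fewer than $M$ columns are selected, and $|P|<M$. Add further columns of $[p]\setminus P$ to get a set $T=\{t_1<\dots<t_N\}$ such that $Z:=P\cup T$ has $m+r-1$ elements. Note that $N\ge M+r\ge2r+1$.

\medskip
\noindent{\bf Update}, given a matrix $A\in\Rb^{m\times p}$ and a vector $y\in\Rb^m$. Remove from $Z$ a sliding window $H_i:=\{t_i,\dots,t_{i+r-1}\}$, and compute
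\begin{equation}\label{di}
d_i(y):=\det\big(A_{Z\setminus H_i},\,y\big),\qquad i=1,\dots,N-r+1 .
\end{equation}
Call the step $i\in\{1,\dots,N-r\}$ \emph{marked} if exactly one of $d_i(y)$ and $d_{i+1}(y)$ is negative. Let $i\le N-2r$ be the first index such that at least $s$ of the steps $i,\dots,i+r$ are marked, and set
\[
U:=\big([1,t_r]\cup[t_i,t_{i+2r}]\cup[t_{N-r+1},p]\big)\setminus P .
\]
The middle interval is omitted if there is no such $i$. Double the weights of the columns in $U$.

\medskip
The idea is the following. If $y$ is a single column, the determinants alternate in sign exactly while the window passes over it. For a sum of $s$ columns, cancellations can create or destroy sign changes, but we show that they cannot hide all the columns at once.

\medskip
\noindent{\bf Algorithm 1} (exact recovery). Set $m:=n$ and repeat the following steps. If $p\le n+r-1$, perform only step 2, with $Z=[p]$.
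\begin{enumerate}
\item Perform the selection.
\item For each block $H$ of $r$ consecutive elements of $Z$, solve $\Xb_{Z\setminus H}\,g=Y$. If there is a solution with $|g|_0\le s$, return it.
\item Perform the update with $(A,y)=(\Xb,Y)$.
\end{enumerate}

\noindent{\bf Algorithm 2} (subset selection). If $\min(n,p)\le82s^3$, return the first $\min(n,p)$ columns. Otherwise set $m:=80s^3$.
\begin{enumerate}
\item Repeat $\lfloor6s\log p\rfloor+1$ times: perform the selection and record $Z$; if $R(Z)=0$, return $Z$; otherwise compute the matrix $B\in\Rb^{m\times n}$ of Lemma \ref{l:sketch} and perform the update with $(A,y)=(B\Xb,BY)$.
\item Start from a recorded set $Q$ with the smallest $R(Q)$. For $a\in[p]$, let $I(a)$ consist of the first $s$ elements of $[a,p]\setminus Q$, or of all of them if there are fewer. Replace $Q$ by a set $Q\cup I(a)\cup I(b)$, with $a,b\notin Q$, for which $R$ is smallest. Do this $\lceil s\log(n\Gamma^2/\eta)\rceil$ times, or until $Q=[p]$, and return $Q$.
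\end{enumerate}

The first stage is the essential one. It reduces the residual to within a factor of the optimum that depends neither on $\Xb$ nor on $Y$. The second stage is a forward selection by blocks, which only serves to remove that factor.

\section{Proofs}\label{s:proofs}

\subsection{Preliminary lemmas}

For a finite real sequence $x$, assign a sign to each zero entry and count the sign changes. Let $S^-(x)$ and $S^+(x)$ be the smallest and the largest possible counts. Thus $S^-(x)\geq k\geq1$ if and only if $x$ has $k+1$ entries that alternate strictly in sign, and $S^+(x)\geq k$ if and only if it has $k+1$ entries that alternate weakly. If $x$ has $q+1$ entries, with $q\ge1$, then
\begin{equation}\label{signs}
S^-(x)+S^+\big(((-1)^ix_i)_i\big)=q,\qquad S^+(x)\le1+S^+\big((x_{i+1}-x_i)_i\big).
\end{equation}
The second relation is the discrete form of Rolle's theorem: between an entry $\ge0$ and a later entry $\le0$ there is an increment $\le0$, and symmetrically.

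In this subsection, $A\in\Rb^{m\times p}$ satisfies the Chebyshev condition, with common sign $\varsigma$. For $W\subset[p]$, let $\pi_W(j):=(-1)^{|\{l\in W:\,l>j\}|}$. If $|W|=m-1$ and $j\notin W$, sorting the columns gives
\begin{equation}\label{one}
\sign\det(A_W,A_j)=\varsigma\,\pi_W(j).
\end{equation}
If $|W|=m-2$, write $[u,v]:=\det(A_W,u,v)$. This is a determinant on the two-dimensional quotient of $\Rb^m$ by the span of $A_W$. For distinct $j,j'\notin W$,
\begin{equation}\label{two}
\sign[A_j,A_{j'}]=\varsigma\,\pi_W(j)\,\pi_W(j')\,\sign(j'-j).
\end{equation}

A \emph{frame} is a triple $(P,T,\rho)$, where $P$ and $T=\{t_1<\dots<t_N\}$ are disjoint subsets of $[p]$, $1\le\rho\le N$ and $|P|+N-\rho=m-1$. Its sequence $d(y)$ is defined by (\ref{di}), with $Z=P\cup T$ and windows of length $\rho$. Its steps are $1,\dots,N-\rho$. Adding to $y$ a combination of columns in $P$ does not change $d(y)$.

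The first lemma follows the classical proof of Descartes' rule: divide by one term and differentiate.

\begin{lemma}\label{l:rolle}
Let $(P,T,\rho)$ be a frame and $y=\sum_{z\in S}\beta_zA_z$, where $S\neq\emptyset$ is disjoint from $P\cup T$ and all $\beta_z$ are non-zero.
\begin{enumerate}[(a)]
\item If $S\cap[t_1,t_N]=\emptyset$, then $S^+(d(y))\le|S|-1$.
\item If $t_i<z<t_{i+\rho}$ for all $z\in S$ and all steps $i$, then $S^+\big(((-1)^id_i(y))_i\big)\le|S|-1$.
\end{enumerate}
\end{lemma}

\pf Let $\epsilon=1$ in case (a) and $\epsilon=-1$ in case (b), and fix $z\in S$. Passing from $Z\setminus H_i$ to $Z\setminus H_{i+1}$ adds $t_i$ and removes $t_{i+\rho}$. By (\ref{one}), $\epsilon^id_i(A_z)$ therefore has a constant non-zero sign. We must show that $S^+(x)\le|S|-1$, where $x_i:=d_i(y)/d_i(A_z)$. We use induction on $|S|$. The claim is clear if there is no step, and if $|S|=1$, since $x$ is then a non-zero constant.

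Otherwise, fix a step $i$ and let $W_i:=Z\setminus\{t_i,\dots,t_{i+\rho}\}$, $a:=A_{t_i}$ and $b:=A_{t_{i+\rho}}$. With brackets relative to $W_i$,
\[
x_{i+1}-x_i=\frac{[a,y]}{[a,A_z]}-\frac{[b,y]}{[b,A_z]}=-\frac{[a,b]}{[a,A_z]\,[b,A_z]}\,[A_z,y],
\]
by the identity $[a,y][b,u]-[b,y][a,u]=[a,b][y,u]$. By (\ref{two}), the last fraction has sign $\varsigma\epsilon$. Moreover, $[A_z,y]=\pi_{W_i}(z)\,d_i'(y)$, where $d'$ is the sequence of the frame $(P\cup\{z\},T,\rho+1)$. Passing from $W_i$ to $W_{i+1}$ adds $t_i$ and removes $t_{i+\rho+1}$, so $\epsilon^i\pi_{W_i}(z)$ is constant. Hence $x_{i+1}-x_i$ has the sign of $\epsilon^id'_i(y)$, up to a global sign.

Now $d'(y)=d'(y-\beta_zA_z)$, and the new frame satisfies the same hypothesis for $S\setminus\{z\}$. By induction, the increments of $x$ satisfy $S^+\le|S|-2$. We conclude by (\ref{signs}). \eop

\begin{lemma}\label{l:delete}
Let $(P,T,\rho)$ be a frame with $\rho<N$, and let $y\in\Rb^m$. Moving an element $t_j$, $1<j<N$, from $T$ to $P$ does not increase $S^-(d(y))$.
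\end{lemma}

\pf A window of the new frame is either an old window avoiding $t_j$, for which the determinant is unchanged, or a set $\{t_i,\dots,t_{i+\rho}\}\setminus\{t_j\}$ with $i<j<i+\rho$. In the second case, let $W:=Z\setminus\{t_i,\dots,t_{i+\rho}\}$ and $\tilde A_t:=\pi_W(t)A_t$. The new determinant is $[\tilde A_{t_j},y]$, while $d_i(y)=[\tilde A_{t_{i+\rho}},y]$ and $d_{i+1}(y)=[\tilde A_{t_i},y]$. By Cramer's rule and (\ref{two}), $\tilde A_{t_j}$ is a positive combination of $\tilde A_{t_i}$ and $\tilde A_{t_{i+\rho}}$ in the quotient. So the new determinant is a positive combination of $d_i(y)$ and $d_{i+1}(y)$.

Each non-zero new entry thus has the sign of one of the old entries it comes from, and these old entries occur in the same order as the new ones. A strict alternation in the new sequence gives one of the same length in the old sequence. \eop

We can now prove the main lemma.

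\begin{lemma}\label{l:locate}
Let $\beta\in B_0(s)$ have support $S$. Consider a round in which $S\not\subset Z$ and the update is performed with $A$ and $y=A\beta$. Then $U\cap S\ne\emptyset$.
\end{lemma}

\pf Call the elements of $S\setminus P$ \emph{nodes}. We may assume that there is no node in $[1,t_r]\cup[t_{N-r+1},p]$.

\smallskip
{\it There are many marked steps.} Move all of $T$ to $P$, except for its first $r$ and its last $r$ elements. The resulting frame has $r$ steps. Modulo the enlarged set $P$, the vector $y$ is a combination of the columns in $S\setminus Z$. This set is non-empty and lies strictly between $t_r$ and $t_{N-r+1}$. By Lemma \ref{l:rolle}(b) and (\ref{signs}), the sequence of the new frame satisfies $S^-\ge r-s+1$. By Lemma \ref{l:delete}, so does the original sequence. Hence at least $r-s+1=2s^2-s+1$ steps are marked.

\smallskip
{\it Few of them are far from the nodes.} Call a step $i$ \emph{free} if $[t_i,t_{i+r}]$ contains no node. Let $a,\dots,b$ be consecutive free steps. The entries $d_a(y),\dots,d_{b+1}(y)$ form the sequence of the frame obtained by moving $T\setminus\{t_a,\dots,t_{b+r}\}$ to $P$. If $y$ is a combination of columns of the enlarged set $P$, these entries vanish and none of these steps is marked. Otherwise Lemma \ref{l:rolle}(a) applies. In both cases, at most $s-1$ of the steps $a,\dots,b$ are marked.

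\smallskip
{\it Conclusion.} For each node $z$, the steps $i$ such that $z\in[t_i,t_{i+r}]$ form a block of at most $r+1$ consecutive steps. Outside these at most $s$ blocks, the steps are free and form at most $s+1$ runs. If each block had at most $s-1$ marked steps, their total number would be at most $(2s+1)(s-1)=2s^2-s-1$, a contradiction. So some block has at least $s$ marked steps. Since there are $N-r\ge r+1$ steps, the index $i$ in the definition of $U$ exists. The steps $i,\dots,i+r$ cannot all be free, and therefore $[t_i,t_{i+2r}]$ contains a node. \eop

\begin{lemma}\label{l:weights}
Let $|S|\le s$. If $U\cap S\ne\emptyset$ in each of the first $t$ rounds, then $t\le6s\log p$.
\end{lemma}

\pf The set $T$ cuts $[p]\setminus(P\cup T)$ into gaps. Each gap and each element of $T$ has weight at most $\theta$. The set $U$ consists of at most $4r$ gaps and $4r+1$ elements of $T$. Its weight is thus at most $9r\theta\le\sum_jw_j/(2s)$. After $t$ rounds the total weight is at most $pe^{t/(2s)}$, while some element of $S$ has weight at least $2^{t/s}$. Hence $(\log2-1/2)\,t\le s\log p$. \eop

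\subsection{Proof of Theorem \ref{th:exact}}

Any $n\geq2s$ columns of $\Xb$ are linearly independent, so $\beta^*$ is the only $s$-sparse solution and the algorithm cannot return a wrong answer. Let $S$ be its support.

Suppose that $S\subset Z$. Since $|Z|\ge n\ge(s+1)r$, some block $H$ of $r$ consecutive elements of $Z$ avoids $S$. The columns of $\Xb_{Z\setminus H}$ are independent because $|Z\setminus H|<n$, and step 2 finds $\beta^*$. By Lemmas \ref{l:locate} and \ref{l:weights}, the inclusion $S\subset Z$ occurs in one of the first $\lfloor6s\log p\rfloor+1$ rounds.

Each round reads at most $n+r-1$ columns. The weights are constant on intervals, and each update adds $O(M)$ intervals. In this representation, the selection takes a number of operations polynomial in $n$ and $\log p$. The rest is linear algebra in dimension $n$. \eop

\subsection{Proof of Theorem \ref{th:subset}}

If $\min(n,p)\le82s^3$, the returned columns span the range of $\Xb$ and there is nothing to prove. We exclude this case, so that $m=80s^3$ and $k:=m+r\le82s^3<\min(n,p)$.

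\subsubsection{Making the signs reliable}

The next lemma reduces the $n$ observations to $m$, in such a way that all the signs needed in a round resist the noise.

\begin{lemma}\label{l:sketch}
Assume that the SR condition holds, and consider a selection $Z=P\cup T$ with $R(Z)>0$. One can compute in polynomial time a matrix $B\in\Rb^{m\times n}$ such that $A:=B\Xb$ satisfies the Chebyshev condition and, for every $e\in\Rb^n$ with $\Gamma|e|_\infty<R(Z)^{1/2}$ and every $i$,
\[
\sign d_i\big(B(Y-e)\big)=\sign d_i(BY).
\]
\end{lemma}

\pf {\it Reduction to $k$ rows.} The vector $g:=Y-\Pi_ZY$ is orthogonal to the columns of $\Xb_Z$, and $\langle g,Y\rangle=|g|_2^2\ge R(Z)^{1/2}|g|_1$. Suppose that its support has more than $k=|Z|+1$ elements. Then some $h\ne0$ carried by this support is orthogonal to $Y$ and to the columns of $\Xb_Z$. Moving $g$ along $h$ or $-h$, we can cancel a coordinate without increasing $|g|_1$. We repeat this until at most $k$ coordinates remain, and keep $k$ rows containing them, in their original order.

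We now remove $r$ more rows, one at a time. At each stage, we have a matrix $A$ satisfying the SR condition and a vector $y$, both with $k'$ rows. For each window $H_i$, we also have a vector $g_i\in\Rb^{k'}$ such that
\begin{equation}\label{cert}
A_{Z\setminus H_i}^Tg_i=0,\qquad\langle g_i,y\rangle\ge\lambda|g_i|_1>0 .
\end{equation}
Initially $k'=k$, $g_i=g$ and $\lambda=R(Z)^{1/2}$.

\smallskip
{\it Removing one row.} Let $k'>m$. For each $i$, choose a unit vector $h_i$ orthogonal to $y$ and to the $m-1$ columns of $A_{Z\setminus H_i}$. There are at most $k$ windows. For signs $\epsilon_i=\pm1$, consider
\[
\xi:=\xi^0+\frac1k\sum_i\epsilon_ih_i,\qquad\text{where }\xi^0_x:=3(-1)^x .
\]
The coordinates of $\xi$ alternate in sign and $2\le|\xi_x|\le4$. We choose the signs as in Bang's lemma \cite{Bang}. If $\epsilon_i\langle h_i,\xi\rangle<1/(2k)$ for some $i$, changing $\epsilon_i$ increases $|\xi|_2^2$ by more than $2/k^2$. Since $|\xi|_2^2\le16k$, after at most $8k^3$ changes we have $|\langle h_i,\xi\rangle|\ge1/(2k)$ for all $i$. Set
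\[
g_i':=g_i-\frac{\langle g_i,\xi\rangle}{\langle h_i,\xi\rangle}\,h_i .
\]
This vector is orthogonal to $\xi$ and to the columns of $A_{Z\setminus H_i}$. It satisfies $\langle g_i',y\rangle=\langle g_i,y\rangle$ and $|g_i'|_1\le(1+8k^{3/2})|g_i|_1$.

Define $D\in\Rb^{(k'-1)\times k'}$ by $(Du)_x:=u_x/|\xi_x|+u_{x+1}/|\xi_{x+1}|$. Then $|Du|_\infty\le|u|_\infty$. The matrix $D$ is bidiagonal and non-negative, so its minors are non-negative, and it has full row rank. By the Cauchy--Binet formula, $DA$ satisfies the SR condition. Since $g_i'$ is orthogonal to $\xi$, we have $g_i'=D^Tg_i''$, where
\[
(g_i'')_x:=(-1)^x\sum_{x'\le x}\xi_{x'}(g_i')_{x'} .
\]
Thus $|g_i''|_1\le4k|g_i'|_1\le k^4|g_i|_1$, because $k\ge82$. Consequently (\ref{cert}) holds for $DA$, $Dy$ and $g_i''$, with $\lambda/k^4$ in place of $\lambda$.

\smallskip
{\it Conclusion.} Let $B$ be the product of the row selection and of the $r$ matrices $D$. As $k^{4r}\le\Gamma$, relation (\ref{cert}) holds for $A=B\Xb$ and $y=BY$ with $\lambda=R(Z)^{1/2}/\Gamma$. For $e$ as in the statement,
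\[
|\langle g_i,Be\rangle|\le|g_i|_1|e|_\infty<\langle g_i,BY\rangle .
\]
The linear forms $d_i(\cdot)$ and $\langle g_i,\cdot\rangle$ on $\Rb^m$ are non-zero and vanish on the same $m-1$ independent columns. They are therefore proportional, and the claim follows. \eop

\begin{lemma}\label{l:stage}
Some set $Z$ recorded in the first stage of Algorithm 2 satisfies $R(Z)\le n\Gamma^2R_s$.
\end{lemma}

\pf Write $Y=\Xb\beta+e$, where $\beta\in B_0(s)$ has support $S$ and $\|e\|_n^2=R_s$. Then $|e|_\infty^2\le nR_s$. Suppose that $R(Z)>n\Gamma^2R_s$ in every round. Then $S\not\subset Z$ in every round. By Lemma \ref{l:sketch}, each update is the same as if it had been performed with $y=A\beta$. Lemma \ref{l:locate} gives $U\cap S\neq\emptyset$ in all $\lfloor6s\log p\rfloor+1$ rounds, which contradicts Lemma \ref{l:weights}. \eop

\subsubsection{Removing the factor $n\Gamma^2$}

Say that $u\in\Rb^n$ \emph{conforms} to $v$ if each non-zero coordinate of $u$ has the sign of the corresponding coordinate of $v$. A decomposition $v=\sum_ju_j$ is \emph{conformal} if every $u_j$ conforms to $v$. In that case $\sum_j|u_j|_2^2\le|v|_2^2$. The next lemma combines the decomposition into elementary vectors \cite{Roc} with the identity behind knot insertion for splines \cite{Boe}.

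\begin{lemma}\label{l:knot}
Assume that the SR condition holds. Let $l<i<h$ be elements of a set $E\subset[p]$. Every $v\in V(E\setminus\{i\})$ is a conformal sum of a vector of $V(E\setminus\{l\})$ and a vector of $V(E\setminus\{h\})$.
\end{lemma}

\pf Let $q:=|E|-1$. If $q\ge n$, the three spaces are $\Rb^n$, so let $q<n$. The vectors of the $q$-dimensional space $V(E\setminus\{i\})$ that conform to $v$ form a pointed polyhedral cone. Thus $v$ is a sum of vectors on its extreme rays, and each of these vanishes on at least $q-1$ coordinates. It is enough to decompose each of them. So assume that $v$ vanishes on a set $J$ of $q-1$ rows.

For $j\in E$, let $\varphi_j(x)$ be the determinant of $\Xb_{E\setminus\{j\}}$ restricted to the rows of $J$ followed by the row $x$. Then $\varphi_j\in V(E\setminus\{j\})$ vanishes on $J$. For $x\notin J$, the sign of $\varphi_j(x)$ is non-zero and does not depend on $j$. The vector $v$ is a multiple of $\varphi_i$. Let $\Delta_{jj'}$ be the minor with rows $J$ and columns $E\setminus\{j,j'\}$. We have the three-term Pl\"ucker relation
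\[
\Delta_{lh}\,\varphi_i=\Delta_{ih}\,\varphi_l+\Delta_{li}\,\varphi_h .
\]
Indeed, the vectors of $V(E)$ vanishing on $J$ form a plane spanned by $\varphi_l$ and $\varphi_h$, and the coefficients are found by comparing the cofactors of the columns $l$ and $h$. The three minors have the same sign, so the resulting decomposition of $v$ is conformal. \eop

\begin{lemma}\label{l:greedy}
Each iteration of the second stage of Algorithm 2 decreases $R(Q)$ by at least $(R(Q)-R_s)/s$.
\end{lemma}

\pf Assume that $R(Q)>R_s$, let $S$ attain $R_s$, and write $S\setminus Q=\{z_1<\dots<z_q\}$, with $1\leq q\le s$. Let $W:=\bigcup_jI(z_j)$, which contains $S\setminus Q$, and let $v:=\Pi_{Q\cup S}Y-\Pi_QY$.

Suppose that a set $J$ of $q$ elements of $W$ is not consecutive in $W$. Pick $i\in W\setminus J$ between $l:=\min J$ and $h:=\max J$. By Lemma \ref{l:knot} with $E=Q\cup J\cup\{i\}$, each vector of $V(Q\cup J)$ splits conformally into two vectors of the same kind, whose sets $J$ have a smaller diameter. Starting from $J=S\setminus Q$ and iterating, we write $v$ as a conformal sum of vectors of spaces $V(Q\cup J)$, with $J$ made of $q$ consecutive elements of $W$.

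Put $z_{q+1}:=z_q$ and $Q_j:=Q\cup I(z_j)\cup I(z_{j+1})$. If $z_j$ is the last of $z_1,\dots,z_q$ that is at most $\min J$, then $J\subset Q_j$. Grouping the terms, we get a conformal sum $v=\sum_{j\le q}u_j$ with $u_j\in V(Q_j)$. Let $g:=Y-\Pi_QY$. By the Cauchy--Schwarz inequality,
\[
|v|_2^2=\langle g,v\rangle\le\sum_{j\le q}|\Pi_{Q_j}g|_2\,|u_j|_2\le\Big(\sum_{j\le q}|\Pi_{Q_j}g|_2^2\Big)^{1/2}|v|_2 .
\]
Finally, $\|\Pi_{Q_j}g\|_n^2=R(Q)-R(Q_j)$ and $\|v\|_n^2=R(Q)-R(Q\cup S)\ge R(Q)-R_s$. \eop

By Lemmas \ref{l:stage} and \ref{l:greedy}, after $t$ iterations we have $R(Q)-R_s\le e^{-t/s}n\Gamma^2R_s$ and $|Q|\le82s^3+2st$. The choice $t=\lceil s\log(n\Gamma^2/\eta)\rceil$ gives both inequalities of Theorem \ref{th:subset}. They also hold if the algorithm stops earlier, with $R(Z)=0$ or $Q=[p]$. The second stage has at most $p$ iterations, each solving at most $p^2$ least squares problems. \eop

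\subsection{Proof of Theorem \ref{th:rate}}

Put $v:=\Xb\beta$, $L:=\log(ep)$ and $t:=\log(4/\delta_0)$. The assumptions imply $n\ge16400$, hence $4+4t\le n/4$. For $T\subset[p]$, let $\varepsilon_T$ be the projection of $\varepsilon$ onto the span of $V(T)$, $f$ and $v$, which has dimension at most $|T|+2$. By Gaussian concentration,
\[
|\varepsilon_T|_2\le\sigma\big(\sqrt{|T|+2}+\sqrt{2(t+|T|L)}\big)
\]
except with probability $e^{-t-|T|L}$. Moreover $\sum_Te^{-|T|L}=(1+1/(ep))^p\le2$. By the chi-square bounds of \cite[Lemma 1]{LM}, we have $\sigma^2/2\le\|\varepsilon\|_n^2\le2\sigma^2$ except with probability $2e^{-n/16}\le\delta_0/2$. Thus, with probability at least $1-\delta_0$,
\begin{equation}\label{event}
\frac{\sigma^2}2\le\|\varepsilon\|_n^2\le2\sigma^2\qquad\text{and}\qquad\|\varepsilon_T\|_n^2\le\frac{\sigma^2}{n}\big(6|T|L+4+4t\big)\ \text{ for all }T .
\end{equation}
We work on this event. Let $\hat\sigma$ be the minimum of (\ref{crit}), so that
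\begin{equation}\label{fixed}
\hat\sigma^2=R(\hat T)+100\,\hat\sigma^2|\hat T|L/n .
\end{equation}

\noindent{\it Lower bound on $\hat\sigma$.} The vector $Y-\Pi_{\hat T}Y-\varepsilon$ lies in the span of $V(\hat T)$ and $f$. Hence
\[
R(\hat T)\ge\|\varepsilon\|_n^2-\|\varepsilon_{\hat T}\|_n^2\ge\frac{\sigma^2}4\Big(1-\frac{24|\hat T|L}{n}\Big),
\]
and $\hat\sigma^2\ge\sigma^2/4$.

\smallskip
\noindent{\it Upper bound on $\hat\sigma$.} Let $x:=100K_sL/n$, so that $2/n\le x\le1/2$, and let $b:=\|v-f\|_n$. The set $T_s$ is a candidate in (\ref{crit}). By Theorem \ref{th:subset} and the inequality $\|Y-v\|_n^2\le2b^2+4\sigma^2$,
\[
\hat\sigma^2\le\frac{1+1/n}{1-x}\,\|Y-v\|_n^2\le(1+3x)\|Y-v\|_n^2\le\|Y-v\|_n^2+3b^2+12x\sigma^2 .
\]

\noindent{\it Conclusion.} Let $\Delta:=\|\Xb\hat\beta-f\|_n$. Combine these two bounds with (\ref{fixed}) and expand the squares. This gives
\[
\Delta^2+\frac{25\sigma^2|\hat T|L}{n}\le4b^2+12x\sigma^2+\frac2n\langle\varepsilon,\Xb\hat\beta-v\rangle .
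\]
The last term is at most $2\|\varepsilon_{\hat T}\|_n(\Delta+b)\le\Delta^2/2+b^2/2+4\|\varepsilon_{\hat T}\|_n^2$. Using (\ref{event}) once more, we obtain
\[
\Delta^2\le9b^2+\frac{\sigma^2}{n}\big(2400K_sL+32+32t\big),
\]
which proves the theorem. \eop

\begin{thebibliography}{99}\small

\bibitem{Bang} T. Bang. A solution of the ``plank problem''. \emph{Proc. Amer. Math. Soc.}, 2, 1951.

\bibitem{BGH} Y. Baraud, C. Giraud and S. Huet. Gaussian model selection with an unknown variance. \emph{Ann. Statist.}, 37, 2009.

\bibitem{BLT} P. C. Bellec, G. Lecu\'e and A. B. Tsybakov. Slope meets Lasso: improved oracle bounds and optimality. \emph{Ann. Statist.}, 46, 2018.

\bibitem{BT} M. Ben-Or and P. Tiwari. A deterministic algorithm for sparse multivariate polynomial interpolation. In \emph{STOC}, 1988.

\bibitem{Boe} W. Boehm. Inserting new knots into B-spline curves. \emph{Computer-Aided Design}, 12, 1980.

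\bibitem{BoT} A. Borodin and P. Tiwari. On the decidability of sparse univariate polynomial interpolation. \emph{Comput. Complexity}, 1, 1991.

\bibitem{BDDH} C. Butucea, J.-F. Delmas, A. Dutfoy and C. Hardy. Off-the-grid learning of mixtures from a continuous dictionary. arXiv:2207.00171.

\bibitem{dCG} Y. de Castro and F. Gamboa. Exact reconstruction using Beurling minimal extrapolation. \emph{J. Math. Anal. Appl.}, 395, 2012.

\bibitem{CMS} G. Chandrasekaran, R. Meka and K. Stavropoulos. Sparse linear regression is easy on random supports. arXiv:2511.06211.

\bibitem{CKPS} X. Chen, D. M. Kane, E. Price and Z. Song. Fourier-sparse interpolation without a frequency gap. In \emph{FOCS}, 2016.

\bibitem{Cla} K. L. Clarkson. Las Vegas algorithms for linear and integer programming when the dimension is small. \emph{J. ACM}, 42, 1995.

\bibitem{Der} A. Derumigny. Improved bounds for Square-Root Lasso and Square-Root Slope. \emph{Electron. J. Stat.}, 12, 2018.

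\bibitem{FKT} D. Foster, H. Karloff and J. Thaler. Variable selection is hard. In \emph{COLT}, 2015.

\bibitem{Kar} S. Karlin. \emph{Total Positivity}. Stanford University Press, 1968.

\bibitem{KKMR1} J. Kelner, F. Koehler, R. Meka and D. Rohatgi. On the power of preconditioning in sparse linear regression. In \emph{FOCS}, 2021.

\bibitem{KKMR2} J. Kelner, F. Koehler, R. Meka and D. Rohatgi. Feature adaptation for sparse linear regression. arXiv:2305.16892.

\bibitem{LM} B. Laurent and P. Massart. Adaptive estimation of a quadratic functional by model selection. \emph{Ann. Statist.}, 28, 2000.

\bibitem{MG} M. V. Marmary and C. Grussler. Tractable downfall of basis pursuit in structured sparse optimization. arXiv:2503.19126.

\bibitem{PP} T. Peter and G. Plonka. A generalized Prony method for reconstruction of sparse sums of eigenfunctions of linear operators. \emph{Inverse Problems}, 29, 2013.

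\bibitem{RT} P. Rigollet and A. B. Tsybakov. Exponential screening and optimal rates of sparse estimation. \emph{Ann. Statist.}, 39, 2011.

\bibitem{Roc} R. T. Rockafellar. The elementary vectors of a subspace of $\Rb^N$. In \emph{Combinatorial Mathematics and its Applications}. University of North Carolina Press, 1969.

\bibitem{SRR} G. Schiebinger, E. Robeva and B. Recht. Superresolution without separation. \emph{Inf. Inference}, 7, 2018.

\bibitem{ZWJ} Y. Zhang, M. J. Wainwright and M. I. Jordan. Lower bounds on the performance of polynomial-time algorithms for sparse linear regression. In \emph{COLT}, 2014.

\end{thebibliography}
\end{document}
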